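\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{bm,enumerate,geometry,hyperref}
\renewcommand{\i}{\mathrm{i}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Bi-elliptic analogues of the BKP hierarchy and their tau functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Shi and Feng recently built an elliptic BKP hierarchy and its Pfaffian tau functions on the seed $\sigma^2$. We extend their construction to two independent elliptic curves and prove that it has no further extension with a separable seed. The starting point is a product theorem: the product of any two KdV tau functions with common spectral parameters solves the BKP hierarchy. Conversely, if a discrete BKP tau function splits into independently translatable nondegenerate factors, then there are exactly two factors and both are of KdV type. Two sigma functions with different lattices give discrete and continuous bi-elliptic BKP hierarchies with explicit Pfaffian tau functions. By reduction we obtain $N$-soliton solutions of the Sawada--Kotera equation on a five-parameter family of travelling waves. On rectangular lattices we find all solitons with real phase shifts and prove that they superpose to real bounded solutions.
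\end{abstract}

\section{Introduction}
The BKP hierarchy of Date, Jimbo, Kashiwara and Miwa \cite{DJKM4} is the member of the Kadomtsev--Petviashvili (KP) family attached to the Lie algebra $B_\infty$. Its soliton tau functions are Pfaffians \cite{Hirota,TH}. The whole hierarchy is generated by the discrete BKP equation \cite{Miwa}
\begin{equation}\label{dbkp}
S_{ij}S_{ik}S_{jk}\,\tau\tau_{ijk}-S_{jk}\,\tau_i\tau_{jk}+S_{ik}\,\tau_j\tau_{ik}-S_{ij}\,\tau_k\tau_{ij}=0,\qquad 1\le i<j<k\le K.
\end{equation}
Here $\tau=\tau(n_1,\dots,n_K)$, subscripts on $\tau$ denote unit shifts, and the $S_{ij}$ are nonzero constants. Miwa's choice $S_{ij}=(a_j-a_i)/(a_j+a_i)$ admits the seed $\tau=1$. The constants can be changed at will by a gauge transformation. An elliptic analogue of the hierarchy therefore means a choice of coefficients together with an elliptic seed on which solitons can be written explicitly.

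For the KP hierarchy the seed is the Weierstrass function $\sigma$. Solitons on this background were constructed by Yoo-Kong and Nijhoff \cite{YN}, Li and Zhang \cite{LZ} and Kakei \cite{Kakei}. Li, Nijhoff, Sun and Zhang \cite{LNSZ} used reflection symmetry to obtain \eqref{dbkp} with
\begin{equation}\label{Sdiag}
S_{ij}=\frac{\Phi_{a_i}(-a_j)}{\Phi_{a_i}(a_j)}=\frac{\sigma(a_j-a_i)}{\sigma(a_j+a_i)},\qquad \Phi_a(b):=\frac{\sigma(a+b)}{\sigma(a)\sigma(b)}.
\end{equation}
Shi and Feng \cite{SF} showed that $\sigma^2$ is a seed for \eqref{Sdiag}. They constructed the discrete and continuous hierarchies, their Pfaffian tau functions and a reduction to the Sawada--Kotera (SK) equation. Later work has added negative flows on the KP side \cite{SF2,LSZ} and studied the regularity of BKP solitons on the zero background \cite{HHL}. Prokofev and Zabrodin \cite{PZ} placed the elliptic KP solitons in Krichever's scheme. They noted that the BKP case is harder, since there one needs a curve with an involution having exactly two fixed points.

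It remains to understand why the BKP seed is a square, and whether other elliptic seeds exist. The present paper answers these questions as follows.
\begin{enumerate}
\item The product of any two KdV tau functions solves the BKP hierarchy. In the discrete case there is a converse (Theorems \ref{thm:product} and \ref{thm:cproduct}).
\item The numerator and denominator in \eqref{Sdiag} may be taken on different elliptic curves. The resulting bi-elliptic hierarchies have explicit Pfaffian tau functions, of which those in \cite{SF} are the diagonal case (Theorems \ref{thm:main} and \ref{thm:cmain}).
\item Every seed that is a product of entire functions of independent phases belongs to one of these hierarchies (Theorem \ref{thm:class}).
\item The SK equation has real bounded $N$-soliton solutions on quasi-periodic travelling waves, and on the cnoidal waves whose long-wave limit is the SK soliton (Theorem \ref{thm:real}). Neither background occurs in \cite{SF}.
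\end{enumerate}

Several known results lie close to these. Alexandrov \cite{Alex} proved that a single KdV tau function solves BKP, which is the product theorem with one factor equal to $1$. The direct part of that theorem reflects the isomorphism $\mathfrak{so}_4\cong\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Its algebraic counterpart is Okada's factorization of a Pfaffian into two generalized Vandermonde determinants, see \cite{IOTZ}. Okada \cite{Okada} also found an elliptic Schur Pfaffian with one lattice and two phases. Prym theta functions are known to solve BKP \cite{DJKM5}, and Prym varieties over a hyperelliptic base can split into two Jacobians \cite{Mumford}. The SK backgrounds themselves come from the separable H\'enon--Heiles system \cite{Fordy}. To our knowledge, the product theorem in this generality, its converse, the Pfaffians with two lattices, the classification and the regularity theorem are new.

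Section~2 proves the discrete product theorem and its converse. Section~3 introduces the bi-elliptic hierarchy and classifies the separable seeds. Section~4 passes to the continuous hierarchies, and Section~5 treats the SK equation. Section~6 lists what is left open. Appendix~A fixes the conventions for Weierstrass functions.

\section{Discrete BKP hierarchy of the product type}
\subsection{Products of discrete KdV tau functions}
For nonzero constants $G_{ij}$ put $\gamma_G(n)=\prod_{i<j}G_{ij}^{n_in_j}$. We call multiplication by $\gamma_G$ a gauge transformation. A function $\tau$ solves \eqref{dbkp} with coefficients $S_{ij}G_{ij}$ if and only if $\gamma_G\tau$ solves it with coefficients $S_{ij}$.

For $f:\mathbb Z^K\to\mathbb C$ and $i<j<k$, define
\[
X=(X_0,X_1,X_2,X_3)=(ff_{ijk},\ f_if_{jk},\ -f_jf_{ik},\ f_kf_{ij}).
\]
Given distinct numbers $\lambda_1,\dots,\lambda_K$, we call $f$ a \emph{discrete KdV tau function} with these parameters if
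\begin{equation}\label{dkdv}
X_1+X_2+X_3=0,\qquad X_0=\lambda_iX_1+\lambda_jX_2+\lambda_kX_3
\end{equation}
for all triples. These are the relations among the Wronskians of eigenfunctions of a Schr\"odinger operator. They do not change when one constant is added to all the $\lambda_i$.

For $K\ge4$, we call $f$ \emph{nondegenerate} if it has no zeros and the functions $u_{il},u_{jl},u_{kl}$ are linearly independent for all distinct $i,j,k,l$, where $u_{ij}=ff_{ij}/(f_if_j)$. For example, $\sigma(\xi_0+\sum n_ia_i)$ is nondegenerate for generic data, as a comparison of poles shows.

\begin{theorem}\label{thm:product}
\begin{enumerate}[(a)]
\item If $f$ and $g$ are discrete KdV tau functions with the same parameters, then $fg$ solves \eqref{dbkp} with $S_{ij}=1/(\lambda_i-\lambda_j)$.
\item Let $f,g$ be nondegenerate. Suppose that $f(n)g(n+m)$ solves \eqref{dbkp}, with fixed coefficients, for every $m\in\mathbb Z^K$. Then $f$ and $g$ are gauge equivalent to discrete KdV tau functions with the same parameters.
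\item If $f,g,h$ are nondegenerate, then $f(n)g(n+m)h(n+m')$ cannot solve \eqref{dbkp}, with fixed coefficients, for all $m,m'$.
\end{enumerate}
\end{theorem}

We first rewrite the equation. Label a triple by $1,2,3$, let $Y$ be the vector attached to $g$, and put $M_{ij}=1/S_{ij}$. Then \eqref{dbkp} for $fg$ reads $\mathcal B(X,Y)=0$, where
\begin{equation}\label{form}
\mathcal B(X,Y)=X_0Y_0-\sum_{i=1}^3c_iX_iY_i,\qquad
(c_1,c_2,c_3)=(M_{12}M_{13},\,-M_{12}M_{23},\,M_{13}M_{23}).
\end{equation}

\begin{lemma}\label{lem:iso}
If $M_{ij}=\lambda_i-\lambda_j$, the plane $\Pi\subset\mathbb C^4$ defined by \eqref{dkdv} is its own $\mathcal B$-orthogonal complement.
\end{lemma}
\begin{proof}
The plane is spanned by $(\lambda_1-\lambda_2,1,-1,0)$ and $(\lambda_1-\lambda_3,1,0,-1)$. The form vanishes on it because
\[
c_1+c_2=(\lambda_1-\lambda_2)^2,\qquad c_1+c_3=(\lambda_1-\lambda_3)^2,\qquad c_1=(\lambda_1-\lambda_2)(\lambda_1-\lambda_3).
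\]
Since $\mathcal B$ is nondegenerate, $\Pi^\perp=\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Part (a) follows from Lemma \ref{lem:iso}.

For (b), fix a triple and let $V_f\subset\mathbb C^4$ be the span of the vectors $X(n)$, $n\in\mathbb Z^K$. We have
\[
\frac{f}{f_if_jf_k}(X_1,X_2,X_3)=(u_{jk},-u_{ik},u_{ij}).
\]
Thus $X_1,X_2,X_3$ are pairwise linearly independent, and $\dim V_f\ge2$. The same holds for $g$. By hypothesis $V_f\perp V_g$, so both spaces have dimension two. Hence $u_{ij},u_{ik},u_{jk}$ satisfy a linear relation, unique up to a factor, and all its coefficients are nonzero. Moreover $X_0$ is a linear combination of $X_1,X_2,X_3$.

\emph{The first relation in \eqref{dkdv}.} The triples $(i,j,K)$ give $u_{ij}=b_{ij}(u_{iK}-r_{ij}u_{jK})$ with nonzero constants $b_{ij},r_{ij}$. For $i<j<k<K$, the functions $u_{iK},u_{jK},u_{kK}$ are independent while $u_{ij},u_{ik},u_{jk}$ are dependent. This forces $r_{ik}=r_{ij}r_{jk}$, so that $r_{ij}=r_j/r_i$ for some constants $r_i$. Put $\psi_i=r_iu_{iK}$ for $i<K$, and $\psi_K=0$. Each $u_{ij}$ is then a nonzero multiple of $\psi_i-\psi_j$. A gauge transformation multiplies $u_{ij}$ by $G_{ij}$, so we may assume $u_{ij}=\psi_i-\psi_j$ for $i<j$. Then $X_1+X_2+X_3=0$ for all triples. We normalize $g$ in the same way and keep the notation $M_{ij}$ for the transformed constants.

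\emph{The parameters.} On the plane $X_1+X_2+X_3=0$, the form $\sum c_iX_iY_i$ equals $X_0Y_0$, a product of two linear forms. Its determinant therefore vanishes:
\[
0=c_1c_2+c_1c_3+c_2c_3=M_{12}M_{13}M_{23}(M_{13}-M_{12}-M_{23}).
\]
As this holds for all triples, $M_{ij}=\lambda_i-\lambda_j$ with distinct $\lambda_i$. Lemma \ref{lem:iso} now gives $X_0Y_0=(\sum\lambda_iX_i)(\sum\lambda_iY_i)$. So there is a constant $\rho_{123}\ne0$ with
\begin{equation}\label{rho}
X_0=\rho_{123}\sum\lambda_iX_i,\qquad Y_0=\rho_{123}^{-1}\sum\lambda_iY_i.
\end{equation}

\emph{The second relation in \eqref{dkdv}.} Put $U_{ij}=\psi_i-\psi_j$ for all $i\ne j$, and let a superscript $(l)$ denote the shift in $n_l$. For the triple $\{i,j,l\}$, the first equation in \eqref{rho} becomes
\[
U_{ij}^{(l)}U_{il}U_{jl}=\rho_{ijl}(\lambda_iU_{jl}+\lambda_jU_{li}+\lambda_lU_{ij}).
\]
Both sides alternate in the indices, so their order is immaterial. Equivalently,
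\[
\frac{U^{(l)}_{ij}}{\rho_{ijl}}=\frac{\lambda_i-\lambda_l}{U_{il}}-\frac{\lambda_j-\lambda_l}{U_{jl}}.
\]
Summing cyclically over $i,j,k$ gives $U_{ij}/\rho_{ijl}+U_{jk}/\rho_{jkl}+U_{ki}/\rho_{ikl}=0$. This must be a multiple of the relation $U_{ij}+U_{jk}+U_{ki}=0$, so $\rho_{ijl}=\rho_{jkl}=\rho_{ikl}$. All triples thus have the same constant $\rho$. Apply the gauge $G_{ij}=\rho^{-1/2}$ to $f$ and its inverse to $g$. This makes $\rho=1$ and proves (b).

For (c), let $Z$ be the vector attached to $h$. The function $Z_0$ is proportional to at most one of $Z_1,Z_2,Z_3$. Say $Z_0$ and $Z_1$ are independent. Choose $X\in V_f$, $Y\in V_g$ and $Z\in V_h$ with $X_1=Y_1=Z_1=1$ and $X_2=Y_3=Z_0=0$. By multilinearity, \eqref{dbkp} holds for the coordinatewise product of these vectors. Exactly one term survives, which is a contradiction.
\end{proof}

Our examples of \eqref{dkdv} come from the reflection argument used in \cite{LNSZ}.

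\begin{lemma}\label{lem:refl}
Let $\alpha(-p)=-\alpha(p)$, $s(p,q)=-s(q,p)$ and $s(p,q)s(-p,q)=\lambda(q)-\lambda(p)$. Suppose that a function $F$ satisfies
\begin{equation}\label{fay}
\sum_{\mathrm{cyc}}s(p_2,p_3)\,F(z+\alpha(p_1))\,F(z+\alpha(p_2)+\alpha(p_3))=0
\end{equation}
identically. If the numbers $\lambda_i=\lambda(p_i)$ are distinct and $s_{ij}=s(p_i,p_j)$, then $\gamma_s(n)F(z+\sum n_i\alpha(p_i))$ is a discrete KdV tau function with parameters $\lambda_i$.
\end{lemma}
\begin{proof}
The first relation in \eqref{dkdv} is \eqref{fay}. Replacing $(z,p_1)$ by $(z+\alpha(p_1),-p_1)$ in \eqref{fay} gives
\[
s_{23}FF_{123}+s(-p_1,p_2)F_2F_{13}-s(-p_1,p_3)F_3F_{12}=0.
\]
After multiplication by $s_{12}s_{13}$ this reads $X_0=(\lambda_2-\lambda_1)X_2+(\lambda_3-\lambda_1)X_3$.
\end{proof}

\subsection{General soliton solutions on a product background}
As in \cite{SF}, we add an auxiliary index $0$. For $R\subseteq\{0,\dots,K\}$, let $\tau_R$ be $\tau$ shifted once in each direction of $R\setminus\{0\}$, and let $S_R$ be the product of the $S_{ij}$ over $0<i<j$ in $R$. The discrete BKP hierarchy consists of the equations
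\begin{equation}\label{hier}
\sum_{m=1}^r(-1)^mS_{A\triangle\{i_m\}}S_{B\triangle\{i_m\}}\,\tau_{A\triangle\{i_m\}}\tau_{B\triangle\{i_m\}}=0,
\end{equation}
where $A,B\subseteq\{0,\dots,K\}$ have odd size and symmetric difference $A\triangle B=\{i_1<\dots<i_r\}$. The choice $A=\{0\}$, $B=\{i,j,k\}$ gives \eqref{dbkp}. Gauge transformations act on \eqref{hier} in the same way as on \eqref{dbkp}.

We write $(\bullet)$ for the Pfaffian $(1,\dots,N)$ if $N$ is even, and for $(s_0,1,\dots,N)$ if $N$ is odd. The next lemma is a form of the iterated Moutard transformation \cite{NS} in which each spectral parameter is an extra lattice direction.

\begin{lemma}\label{lem:dress}
Let $T$ be a nowhere vanishing solution of \eqref{dbkp} on $\mathbb Z^{K+N}$ with all $S_{ij}=1$. Put $k'=K+k$, and for $1\le k<l\le N$ define
\[
(s_0,k)=T_{k'}/T,\qquad (k,l)=c_{kl}+T_{k'l'}/T,
\]
with constants $c_{kl}$. Then $\tau=T\,(\bullet)$, restricted to $\mathbb Z^K\times\{0\}$, solves \eqref{hier} with all $S_{ij}=1$. Moreover,
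\begin{equation}\label{expand}
\tau=\sum_L\varepsilon_L\Pf(c_{kl})_{k,l\notin L}\;T_{L'},
\end{equation}
where $L\subseteq\{1,\dots,N\}$ has a complement of even size, $L'=\{k':k\in L\}$, and $\varepsilon_L$ is the sign of the permutation that lists $L$ before its complement.
\end{lemma}
\begin{proof}
The principal Pfaffians $P(R)$ of any skew-symmetric matrix satisfy
\begin{equation}\label{wick}
\sum_{m=1}^r(-1)^mP(A\triangle\{i_m\})\,P(B\triangle\{i_m\})=0
\end{equation}
for all sets $A,B$ of odd size \cite{DW}. For $R\subseteq\{1,\dots,K+N\}$, let $R^+$ be whichever of $R$ and $R\cup\{0\}$ has even size.

Fix $n$ and take the matrix with entries $T_i/T$ in position $(0,i)$ and $T_{ij}/T$ in position $(i,j)$, $0<i<j$. We claim that $T_R=T\,P(R^+)$. This holds by definition for $|R|\le2$. For $i,j,k\notin R$, apply \eqref{wick} with $A=R^+\triangle\{0\}$ and $B=R^+\cup\{i,j,k\}$. It shows that the Pfaffians obey \eqref{dbkp} shifted by $R$. Since $T_R\ne0$, that equation determines the value at $R\cup\{i,j,k\}$ from the values at smaller sets. The claim follows by induction.

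Now add $c_{kl}$ to the entry $(k',l')$ and call the new Pfaffians $P_c$. Let $\mathcal N=\{1',\dots,N'\}$ and $R\subseteq\{1,\dots,K\}$. The expansion of the Pfaffian of a sum of two matrices gives
\[
T\,P_c\bigl((R\cup\mathcal N)^+\bigr)=\sum_L\varepsilon_L\Pf(c_{kl})_{k,l\notin L}\;T_{R\cup L'}.
\]
The signs do not depend on $R$, because the indices in $\mathcal N$ come last. For $R=\varnothing$ this is \eqref{expand}, and so for general $R$ the right-hand side is $\tau_R$.

Finally, apply \eqref{wick} to $P_c$. Use the sets $A\cup\mathcal N$ and $B\cup\mathcal N$ if $N$ is even, and the sets $(A\triangle\{0\})\cup\mathcal N$ and $(B\triangle\{0\})\cup\mathcal N$ if $N$ is odd. This gives \eqref{hier}.
\end{proof}

By Theorem \ref{thm:product}(a), the lemma applies to $T=fg\prod_{i<j}(\lambda_i-\lambda_j)^{-n_in_j}$ for any two nowhere vanishing discrete KdV tau functions with common parameters. In particular, there is no restriction on the genus of either factor.

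\section{Discrete BKP hierarchy of the bi-elliptic type}
\subsection{Seed and general soliton solutions}
A lattice will mean a discrete subgroup of $\mathbb C$ of rank $0$, $1$ or $2$, so that rational and trigonometric cases are included. Fix two lattices $\Lambda,\tilde\Lambda$ and a constant $\kappa$. A tilde marks the functions belonging to $\tilde\Lambda$. The lattice parameters and the wave numbers are points of the curve
\[
\Gamma=\{\bm p=(p,\tilde p)\in\mathbb C^2:\ \tilde\wp(\tilde p)=\wp(p)+\kappa\ne\infty\}.
\]
For $\bm p,\bm q\in\Gamma$ with $\wp(p)\neq\wp(q)$, define
\begin{equation}\label{S}
S(\bm p,\bm q)=\frac{\Phi_p(-q)}{\tilde\Phi_{\tilde p}(\tilde q)}
=\frac{\Phi_p(-q)\,\tilde\Phi_{\tilde p}(-\tilde q)}{\wp(p)-\wp(q)}
=\frac{\wp(p)-\wp(q)}{\Phi_p(q)\,\tilde\Phi_{\tilde p}(\tilde q)}.
\end{equation}
The three expressions agree by \eqref{A1}. They imply
\begin{equation}\label{Sprop}
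S(\bm q,\bm p)=-S(\bm p,\bm q),\qquad S(-\bm p,\bm q)=\frac1{S(\bm p,\bm q)},\qquad
S(\bm p,\bm q)^2=\frac{\sigma(q-p)\,\tilde\sigma(\tilde q-\tilde p)}{\sigma(q+p)\,\tilde\sigma(\tilde q+\tilde p)}.
\end{equation}
The \emph{discrete BKP hierarchy of the bi-elliptic type} is \eqref{hier} with $S_{ij}=S(\bm a_i,\bm a_j)$.

\begin{theorem}\label{thm:main}
Let $\bm a_1,\dots,\bm a_K,\bm p_1,\dots,\bm p_N\in\Gamma$ have distinct values of $\wp$. The bi-elliptic hierarchy admits the tau function
\begin{equation}\label{tau}
\tau=\sigma(\xi)\,\tilde\sigma(\eta)\,(\bullet),\qquad \xi=\xi_0+\sum_{i=1}^Kn_ia_i,\qquad \eta=\eta_0+\sum_{i=1}^Kn_i\tilde a_i,
\end{equation}
with the Pfaffian elements
\begin{align*}
(s_0,k)&=\Phi_\xi(p_k)\,\tilde\Phi_\eta(\tilde p_k)\,E_k,\qquad E_k=e^{\theta_{k0}}\prod_{i=1}^KS(\bm a_i,\bm p_k)^{n_i},\\
(k,l)&=c_{kl}+[\wp(p_k)-\wp(p_l)]\,\Phi_\xi(p_k+p_l)\,\tilde\Phi_\eta(\tilde p_k+\tilde p_l)\,E_kE_l.
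\end{align*}
The constants $\xi_0,\eta_0,\theta_{k0}$ and $c_{kl}=-c_{lk}$ are arbitrary. The function $\tau$ has the expansion \eqref{expand} with
\begin{equation}\label{TL}
T_{L'}=\sigma\Bigl(\xi+\sum_{k\in L}p_k\Bigr)\,\tilde\sigma\Bigl(\eta+\sum_{k\in L}\tilde p_k\Bigr)
\prod_{k\in L}\frac{E_k}{\sigma(p_k)\tilde\sigma(\tilde p_k)}\prod_{\substack{k<l\\k,l\in L}}S(\bm p_k,\bm p_l).
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{A1} and \eqref{A2}, Lemma \ref{lem:refl} applies with $F=\sigma$, $\alpha(p)=p$, $s(p,q)=\Phi_p(-q)$ and $\lambda=\wp$. It also applies to $\tilde\sigma$. On $\Gamma$ the two sets of parameters differ only by the constant $\kappa$.

Put $\bm a_{k'}=\bm p_k$ and extend $\xi,\eta$ to $\mathbb Z^{K+N}$. Theorem \ref{thm:product}(a) and the second expression in \eqref{S} show that $\gamma_S\,\sigma(\xi)\tilde\sigma(\eta)$ solves \eqref{dbkp} with unit coefficients. So does
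\[
T=\gamma_S\,\sigma(\xi)\,\tilde\sigma(\eta)\prod_{k=1}^N\left[\frac{e^{\theta_{k0}}}{\sigma(p_k)\tilde\sigma(\tilde p_k)}\right]^{n_{k'}}.
\]
On $\mathbb Z^K\times\{0\}$ its shifts are given by \eqref{TL}. By the third expression in \eqref{S}, the elements in Lemma \ref{lem:dress} are those stated in the theorem. If $\xi_0$ and $\eta_0$ avoid a countable set, then $T$ has no zeros and the lemma applies. The expansion is entire in $\xi_0,\eta_0$, so the result extends to all their values.
\end{proof}

\begin{remark}
The tau functions of \cite{SF} are the case $\tilde\Lambda=\Lambda$, $\kappa=0$, $\tilde a_i=a_i$, $\tilde p_k=p_k$ and $\eta_0=\xi_0$. For $c_{kl}=0$, the expansion reduces to the single term $L=\{1,\dots,N\}$. This extends Okada's elliptic Schur Pfaffian \cite{Okada} to two lattices.
\end{remark}

\begin{remark}
Modulo periods, $\Gamma$ is the curve $y^2=C(\lambda)$, $\tilde y^2=\tilde C(\lambda+\kappa)$, where $C,\tilde C$ are the Weierstrass cubics. If the six branch points are distinct, its smooth completion has genus four. The involution $\bm p\mapsto-\bm p$ then fixes exactly the two points over $\lambda=\infty$. In the diagonal case the curve splits into the two elliptic curves $\tilde y=\pm y$. Thus the solutions of \cite{SF} are limits of solutions attached to curves of the kind called for in \cite{PZ}.
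\end{remark}

\subsection{Classification of separable seeds}
We call $Ce^{Az^2+Bz}$, with $A,B,C\in\mathbb C$, a Gaussian. Let $F_1,\dots,F_m$, $m\ge1$, be entire functions that are not Gaussians. Let $\alpha_1,\dots,\alpha_m$ be nonconstant holomorphic functions on a domain $D\subseteq\mathbb C$, and let $S(w,w')=-S(w',w)$ be a nonzero meromorphic function on $D^2$. These data form a \emph{separable seed} if
\[
\tau(n)=\prod_{k=1}^mF_k\Bigl(z_k+\sum_{i=1}^3n_i\alpha_k(w_i)\Bigr)
\]
solves \eqref{dbkp} with $S_{ij}=S(w_i,w_j)$, for all $z_1,\dots,z_m$ and generic $w_1,w_2,w_3$. Two seeds are equivalent if they are related by the following operations: reordering the factors, an affine change of the argument of some $F_k$, multiplication of some $F_k$ by a nonzero Gaussian with the induced gauge change of $S$, and $S\mapsto-S$.

\begin{theorem}\label{thm:class}
Write $a_i=\alpha_1(w_i)$. Up to equivalence, the separable seeds are exactly the following.
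\begin{enumerate}[(i)]
\item $m=2$, $F_1=\sigma$ and $F_2=\tilde\sigma$. Here $\tilde\wp(\alpha_2)=\wp(\alpha_1)+\kappa$, and $S$ is given by \eqref{S}.
\item $m=1$ and $F_1(z)=\sigma(z)\sigma(z+\delta)$ for a constant $\delta$. Here $S$ is given by \eqref{Sdiag}.
\item $m=1$ and $F_1=\sigma$. Here $S_{ij}=\Phi_{a_i}(-a_j)/(k(w_i)+k(w_j))$, where $k$ is meromorphic on $D$ and $k^2=\wp(\alpha_1)+\kappa$.
\end{enumerate}
In every case the coefficients are of the bi-elliptic type. Case (ii) has $\tilde\Lambda=\Lambda$, and case (iii) has $\tilde\Lambda=\{0\}$ and $\tilde a_i=1/k(w_i)$.
\end{theorem}

For an entire function $F$, let $r(F)\le\infty$ be the dimension of the span of the functions $x\mapsto F(x+y)F(x-y)$, $y\in\mathbb C$. We use Illarionov's theorem \cite{Ill}: if $r(F)=3$, then $F(z)$ is a Gaussian times $\sigma(z-z_1)\sigma(z-z_2)$, for one lattice (possibly degenerate) and some $z_1,z_2\in\mathbb C$. We also need a lemma.

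\begin{lemma}\label{lem:rank}
Let $r=\min(r(F),4)$. For generic $a_1,a_2,a_3$, any $r$ of the four functions
\[
F(z)F(z+a_1+a_2+a_3),\qquad F(z+a_i)F(z+a_j+a_k),\quad\{i,j,k\}=\{1,2,3\},
\]
are linearly independent, and together they span a space of dimension $r$.
\end{lemma}
\begin{proof}
Put $y_0=(a_1+a_2+a_3)/2$, $y_i=y_0-a_i$ and $x=z+y_0$. The four functions are $F(x+y_i)F(x-y_i)$, $0\le i\le3$, so their span has dimension at most $r$. The only constraint on the $y_i$ is $y_0=y_1+y_2+y_3$.

The span of the functions $y\mapsto F(x+y)F(x-y)$ also has dimension $r(F)$. It therefore contains elements $h_l(y)=y^{m_l}(1+O(y))$ with $m_1<\dots<m_r$. A linear relation among $r$ of our four functions forces the corresponding minor of $(h_l(y_i))$ to vanish. At $(y_0,\dots,y_3)=\epsilon(6,1,2,3)$, the leading coefficient of this minor as $\epsilon\to0$ is a generalized Vandermonde determinant at distinct positive points. It is nonzero by Descartes' rule of signs. So each minor is a nonzero entire function of $a_1,a_2,a_3$.
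\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Cases (i) and (ii) are seeds by Theorem \ref{thm:main} with $N=0$. Case (iii) is a seed by Theorem \ref{thm:product}(a). Its second factor comes from Lemma \ref{lem:refl} with $F=1$, $s(k,k')=k-k'$ and $\lambda=k^2$.

Conversely, take a separable seed and generic $w_i$. Put $r_k=\min(r(F_k),4)$. Let $V_k\subseteq\mathbb C^4$ be spanned by the values of the four functions of Lemma \ref{lem:rank} for $F_k$. By that lemma, $V_k$ projects onto any $r_k$ coordinates. The $z_k$ are independent, so the linear relation \eqref{dbkp} holds for every coordinatewise product of vectors $v_k\in V_k$.

Suppose that $\sum(r_k-1)\ge3$. Distribute the coordinates $1,2,3$ among the factors, giving at most $r_k-1$ of them to the $k$th factor. Choose $v_k$ with zeroth coordinate $1$ and with zeros in the coordinates given to it. The product is $(1,0,0,0)$, which violates \eqref{dbkp}. Hence
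\begin{equation}\label{count}
\sum_{k=1}^m(r_k-1)\le2.
\end{equation}

For $F=F_k$, the function $W=(\log F)''$ is nonconstant, and
\[
F(x+y)F(x-y)/F(x)^2=1+Wy^2+\tfrac1{12}(W''+6W^2)y^4+\cdots.
\]
Thus $r_k\ge2$. If $r_k=2$, then $W''+6W^2$ is an affine function of $W$. After multiplying $F$ by a Gaussian we may assume that it is constant. Then $-W$ is a translate of a function $\wp$, so $F$ is equivalent to $\sigma$. By \eqref{count}, either $m=1$ and $r_1=3$, or $m\le2$ and every factor is a sigma function.

Suppose $r_1=3$. By Illarionov's theorem we may take $F_1=\sigma(z)\sigma(z+\delta)$. This function solves \eqref{dbkp} with the coefficients \eqref{Sdiag}, which we call $S^0_{ij}$. The relation among the four products is unique up to a factor $\rho$. So $S_{ij}=\rho S^0_{ij}$ and $\rho^3=\rho$. Hence $S=\pm S^0$, which is case (ii).

Now suppose $F_1=\sigma$, and put $F_2=1$ if $m=1$. Let $\lambda_i=\wp(a_i)$, $s_{ij}=\Phi_{a_i}(-a_j)$ and $G_{ij}=(\lambda_i-\lambda_j)S_{ij}/s_{ij}$. The product of $f=\gamma_sF_1$ and $g=\gamma_GF_2$ solves \eqref{dbkp} with coefficients $1/(\lambda_i-\lambda_j)$. As $z_1$ varies, the vectors $X$ of $f$ span $\Pi$. Lemma \ref{lem:iso} then shows that $g$ satisfies \eqref{dkdv}.

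If $m=1$, the first relation in \eqref{dkdv} is $G_{23}-G_{13}+G_{12}=0$. Hence $G_{ij}=k_i-k_j$, where $k_i=k(w_i)$ for a meromorphic function $k$. The second relation holds with $\lambda_i$, and it holds identically with $k_i^2$ in place of $\lambda_i$. Subtracting shows that the three points $(k_i,\lambda_i-k_i^2)$ are collinear. So $\wp(\alpha_1)$ is a monic quadratic polynomial in $k$. Adding a constant to $k$ gives case (iii).

If $m=2$, then $F_2=\tilde\sigma$. Put $\tilde a_i=\alpha_2(w_i)$. The last three products for $\tilde\sigma$ satisfy only one relation, namely \eqref{A2}. So $G_{ij}/\tilde\Phi_{\tilde a_i}(-\tilde a_j)$ is the same for the three pairs, and it is therefore a constant $\rho$. Replacing $(\tilde\Lambda,\alpha_2)$ by $(\tilde\Lambda/\rho,\alpha_2/\rho)$ makes $\rho=1$. Then $g$ satisfies \eqref{dkdv} both with $\lambda_i$ and with $\tilde\wp(\tilde a_i)$. Subtracting and using uniqueness again, we find that $\tilde\wp(\tilde a_i)-\lambda_i$ does not depend on $i$. This is case (i).
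\end{proof}

\begin{remark}
For the three-term discrete KP equation with nonzero coefficients, the argument for \eqref{count} gives $\sum(r_k-1)\le1$. Thus $\sigma$ is its only separable seed, and the elliptic KP hierarchy of \cite{SF} has no extension of this kind.
\end{remark}

\section{Continuous bi-elliptic BKP hierarchy and its tau functions}
Let $\bm x=(x_1,x_3,\dots)$ and $[a]=(a,a^3/3,a^5/5,\dots)$. Tau functions are regarded as formal series. Read the shifts in \eqref{dbkp} as $\tau_i=\tau(\bm x+2[a_i])$. With $S_{ij}=(a_j-a_i)/(a_j+a_i)$, this equation is equivalent to the ordinary BKP hierarchy \cite{Miwa,Shigyo}, whose first member is
\begin{equation}\label{bkp1}
(D_{x_1}^6-5D_{x_1}^3D_{x_3}-5D_{x_3}^2+9D_{x_1}D_{x_5})\,\tau\cdot\tau=0.
\end{equation}

\subsection{Products of KdV tau functions}
\begin{theorem}\label{thm:cproduct}
Let $F$ and $G$ be KdV tau functions, that is, KP tau functions independent of the even times. Then $F(\bm x/2)\,G(\bm x/2)$ is a BKP tau function.
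\end{theorem}
\begin{proof}
The Hirota--Miwa equation for $F$ and for $G$ is \eqref{fay} with $\alpha(a)=[a]$ and $s(a,b)=a^{-1}-b^{-1}$. The proofs of Lemma \ref{lem:refl} and Theorem \ref{thm:product}(a) are algebraic, so they apply to formal series, with $\lambda(a)=a^{-2}$. They show that the product satisfies \eqref{dbkp} with
\[
S_{ij}=\frac{(a_i^{-1}-a_j^{-1})^2}{a_i^{-2}-a_j^{-2}}=\frac{a_j-a_i}{a_j+a_i}.\qedhere
\]
\end{proof}

\subsection{Bi-elliptic BKP hierarchy}
Near the origin, $\Gamma$ has a branch $\bm a(a)=(a,\beta(a))$, where $\beta(a)=\sum_{j\text{ odd}}\beta_ja^j$ and $\beta_1=1$. By \eqref{S} and \eqref{Sprop} there are expansions
\begin{equation}\label{OmQ}
\begin{split}
S(\bm a(a),\bm p)&=\exp\sum_{j\text{ odd}}\frac2j\,\Omega_j(\bm p)\,a^j,\\
S(\bm a(a),\bm a(b))&=\frac{b-a}{b+a}\exp\sum_{j,k\text{ odd}}\frac{4Q_{jk}}{jk}\,a^jb^k,\qquad Q_{jk}=Q_{kj}.
\end{split}
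\end{equation}
Take \eqref{dbkp} with $S_{ij}=S(\bm a(a_i),\bm a(a_j))$ and multiply it by $\prod_{i<j}(a_i+a_j)$. Its Taylor coefficients in $a_1,a_2,a_3$ form the \emph{continuous bi-elliptic BKP hierarchy}.

\begin{theorem}\label{thm:cmain}
The continuous bi-elliptic BKP hierarchy admits the tau function \eqref{tau}, with the same Pfaffian elements and with
\[
\xi=\xi_0+\frac{x_1}2,\qquad \eta=\eta_0+\frac12\sum_{j\text{ odd}}j\beta_jx_j,\qquad
E_k=\exp\Bigl(\theta_{k0}+\sum_{j\text{ odd}}\Omega_j(\bm p_k)x_j\Bigr).
\]
Moreover, $e^{Q}\tau$ solves the ordinary BKP hierarchy, where $Q=\frac12\sum Q_{jk}x_jx_k$.
\end{theorem}
\begin{proof}
The shift $\bm x\mapsto\bm x+2[a]$ adds $a$ to $\xi$, adds $\beta(a)$ to $\eta$, and multiplies $E_k$ by $S(\bm a(a),\bm p_k)$. It is thus a lattice shift in Theorem \ref{thm:main}. That theorem holds for all initial phases, which proves the first claim. By \eqref{OmQ}, the factor $e^Q$ acts on these shifts as the gauge transformation that replaces $S_{ij}$ by $(a_j-a_i)/(a_j+a_i)$.
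\end{proof}

For the reduction below we take $\kappa=0$ and $\tilde g_2=g_2$, leaving $g_3$ and $\tilde g_3$ free. By \eqref{A3}, $\beta(a)=a+\beta_7a^7+\cdots$ with $\beta_7=(\tilde g_3-g_3)/56$. The last formula in \eqref{Sprop} and the identity $\wp'''=12\wp\wp'$ give
\begin{equation}\label{Om}
\Omega_1=-\tfrac12[\zeta(p)+\tilde\zeta(\tilde p)],\qquad \Omega_3=\tfrac14[\wp'(p)+\tilde\wp'(\tilde p)],\qquad \Omega_5=\wp(p)\,\Omega_3.
\end{equation}
The same formula shows that, up to degree six, the second exponent in \eqref{OmQ} is
\[
\frac{g_2}{30}(a^3b+ab^3)+\frac{g_3+\tilde g_3}{420}(3a^5b+10a^3b^3+3ab^5)+\beta_7(a^5b+a^3b^3+ab^5).
\]
Hence $Q_{11}=0$, $Q_{13}=g_2/40$ and $18Q_{15}-10Q_{33}=-\frac38(g_3+\tilde g_3)$. Equation \eqref{bkp1} for $e^Q\tau$ becomes
\begin{equation}\label{ebkp1}
\Bigl(D_{x_1}^6-5D_{x_1}^3D_{x_3}-5D_{x_3}^2+9D_{x_1}D_{x_5}-\tfrac34g_2D_{x_1}^2-\tfrac38(g_3+\tilde g_3)\Bigr)\tau\cdot\tau=0.
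\end{equation}
For $\tilde g_3=g_3$ this is the first elliptic BKP equation of \cite{SF}.

\section{Solitons to the Sawada--Kotera equation on bi-elliptic backgrounds}
\subsection{General $N$-soliton solution}
We keep $\kappa=0$ and $\tilde g_2=g_2$, and consider the SK equation
\begin{equation}\label{sk}
9u_t+u_{xxxxx}+15uu_{xxx}+15u_xu_{xx}+45u^2u_x=0.
\end{equation}
Choose $N$ pairs $\bm p_j,\bm q_j\in\Gamma$ such that
\begin{equation}\label{pair}
\wp'(q_j)=-\wp'(p_j),\qquad \tilde\wp'(\tilde q_j)=-\tilde\wp'(\tilde p_j),
\end{equation}
and such that the $2N$ numbers $\lambda_j=\wp(p_j)$, $\mu_j=\wp(q_j)$ are distinct. From now on $X=x-g_2t/12$. Define the phase shifts $d_j=p_j+q_j$ and $\tilde d_j=\tilde p_j+\tilde q_j$, and put
\begin{align*}
\theta_j&=-\tfrac12\bigl[\zeta(p_j)+\zeta(q_j)+\tilde\zeta(\tilde p_j)+\tilde\zeta(\tilde q_j)\bigr]X
+\tfrac14(\lambda_j-\mu_j)\bigl[\wp'(p_j)+\tilde\wp'(\tilde p_j)\bigr]t,\\
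A_{ij}&=S(\bm p_i,\bm p_j)\,S(\bm p_i,\bm q_j)\,S(\bm q_i,\bm p_j)\,S(\bm q_i,\bm q_j).
\end{align*}
For $J\subseteq\{1,\dots,N\}$ and constants $c_j\ne0$, write
\[
d_J=\sum_{j\in J}d_j,\qquad \tilde d_J=\sum_{j\in J}\tilde d_j,\qquad
W_J=\prod_{j\in J}c_je^{\theta_j}\prod_{\substack{i<j\\ i,j\in J}}A_{ij}.
\]

\begin{theorem}\label{thm:sk}
The SK equation \eqref{sk} admits the solution $u=2(\log\tau)_{xx}$ with
\begin{equation}\label{sktau}
\tau=\sum_JW_J\,\sigma\Bigl(\frac X2+\xi_0+d_J\Bigr)\,\tilde\sigma\Bigl(\frac X2+\eta_0+\tilde d_J\Bigr).
\end{equation}
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:cmain} to the $2N$ points $\bm p_1,\bm q_1,\dots,\bm p_N,\bm q_N$. Take $c_{2j-1,2j}=1$, all other $c_{kl}$ with $k<l$ equal to zero, and $x_7=x_9=\dots=0$. Only unions of pairs contribute to \eqref{expand}, each with coefficient $1$. By \eqref{Om} and \eqref{pair}, $\tau$ is independent of $x_3$.

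For $u=2(\log\tau)_{x_1x_1}$, equation \eqref{ebkp1} now reads
\[
\partial_{x_1}^4u+15u\,\partial_{x_1}^2u+15u^3-\tfrac34g_2u+18(\log\tau)_{x_1x_5}=\tfrac38(g_3+\tilde g_3).
\]
Differentiating in $x_1$ and setting $x_1=X$, $x_5=t$ gives \eqref{sk}. For a suitable choice of the $\theta_{k0}$, formula \eqref{TL} gives \eqref{sktau}.
\end{proof}

\subsection{Real and bounded solutions}
Let $\Lambda=2\omega_1\mathbb Z+2\i\omega_2\mathbb Z$ and $\tilde\Lambda=2\tilde\omega_1\mathbb Z+2\i\tilde\omega_2\mathbb Z$ be rectangular, with $g_2=\tilde g_2=12e_*^2$ and $e_*>0$. We also allow $\tilde\omega_2=\infty$, which means $\tilde\Lambda=2\tilde\omega_1\mathbb Z$. The positive functions $\vartheta,\tilde\vartheta$ are defined in \eqref{A4}. Put $\nu_j=-\lambda_j-\mu_j$.

\begin{theorem}\label{thm:real}
\begin{enumerate}[(a)]
\item The shifts $d_j$ and $\tilde d_j$ are both real modulo periods if and only if $\nu_j$ is real and
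\[
\nu_j<-2e_*\quad\text{(type I)}\qquad\text{or}\qquad \max(e_1,\tilde e_1)\le\nu_j<2e_*\quad\text{(type II)}.
\]
For type I we may take $\bm q_j=\overline{\bm p_j}$. For type II we may assume $\lambda_j<-e_*<\mu_j$ and take
\begin{equation}\label{typeII}
(p_j,q_j)=\pm(s_j+\i\omega_2,\,-s_j'-\i\omega_2),\qquad 0\le s_j<s_j'\le\omega_1,
\end{equation}
and likewise on $\tilde\Lambda$, with an independent sign.
\item Let every pair be of type I or II, with these representatives. Then all $\theta_j$ are real and all $A_{ij}$ are positive. For $x_0,\tilde x_0\in\mathbb R$ and $c_j>0$, the function
\begin{equation}\label{realtau}
\tau=\sum_JW_J\,\vartheta\Bigl(\frac X2+x_0+d_J\Bigr)\,\tilde\vartheta\Bigl(\frac X2+\tilde x_0+\tilde d_J\Bigr)
\end{equation}
gives a real, smooth and bounded solution $u=2(\log\tau)_{xx}$ of \eqref{sk} on $\mathbb R^2$.
\item In (b), let the $c_j$ be nonzero real numbers of either sign. Suppose that
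\[
\theta_j+\Bigl(\frac{\zeta(\omega_1)}{\omega_1}d_j+\frac{\tilde\zeta(\tilde\omega_1)}{\tilde\omega_1}\tilde d_j\Bigr)\frac X2=k_j(x-v_jt)
\]
with $k_j\ne0$ and distinct $v_j$. Then $u$ is nonsingular only if all $c_j$ are positive.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) We drop the index $j$. The cubic $C(z)=4z^3-g_2z-g_3$ has the critical points $\pm e_*$, and
\[
C(-2e_*)=C(e_*)<0\le C(-e_*)=C(2e_*),\qquad e_*<e_1\le2e_*.
\]
The same holds for $\tilde C$, with equality exactly when $\tilde\omega_2=\infty$. By \eqref{pair}, the numbers $\lambda,\mu,\nu$ are the three roots of $C(z)=\wp'(p)^2$. Hence $g_2-3\nu^2=(\lambda-\mu)^2\ne0$. The addition formula for $\wp$ gives
\[
v:=\wp(d)=\nu+\frac{C(\nu)}{g_2-3\nu^2}.
\]
So $\nu$ is a root of
\[
h(z)=C(z)+(z-v)(g_2-3z^2)=z^3+3vz^2-g_2v-g_3.
\]

If $d$ is real modulo $\Lambda$, then $v\ge e_1$. It follows that $-2v<-2e_*$ and
\[
h(-2v)=C(v)\ge0,\qquad h'(-2v)=0,\qquad h(-2e_*)<0,\qquad h(e_1)\le0\le h(2e_*).
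\]
Thus $h$ has two roots in $(-\infty,-2e_*)$, counted with multiplicity, and one root in $[e_1,2e_*]$. The value $\nu=2e_*$ is excluded because $\lambda\ne\mu$. The same argument applies to $\tilde\Lambda$, and this proves necessity.

If $\nu<-2e_*$, then $C(\nu)<C(e_*)<0$. So $\mu=\bar\lambda$ is not real and $\wp'(p)$ is imaginary. Hence $q\equiv\bar p$ modulo $\Lambda$.

If $e_1\le\nu<2e_*$, then $0\le C(\nu)<C(-e_*)$. After exchanging $\bm p$ and $\bm q$ if necessary, we have $e_2\le\lambda<-e_*<\mu\le e_3$. The function $\wp(s+\i\omega_2)$ increases from $e_2$ to $e_3$ on $[0,\omega_1]$, so \eqref{pair} gives \eqref{typeII}. Both cases apply equally to $\tilde\Lambda$, and in both the shifts are real.

(b) The reality of $\theta_j$ follows from (a) and Appendix~A. By the third expression in \eqref{S}, $A_{ij}=R_{ij}/(H_{ij}\tilde H_{ij})$, where
\begin{align*}
R_{ij}&=(\lambda_i-\lambda_j)(\lambda_i-\mu_j)(\mu_i-\lambda_j)(\mu_i-\mu_j),\\
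H_{ij}&=\phi_j(p_i)\,\phi_j(q_i),\qquad \phi_j(z)=\Phi_z(p_j)\,\Phi_z(q_j).
\end{align*}
These numbers are nonzero and symmetric in $i,j$. We have $\overline{\phi_j(z)}=\phi_j(\bar z)$. This is clear for type I. For type II, conjugation shifts $p_j$ and $q_j$ by opposite periods, and the two factors given by \eqref{A5} cancel. If the pair $i$ is of type I, it follows that
\[
H_{ij}=|\phi_j(p_i)|^2,\qquad \tilde H_{ij}=|\tilde\phi_j(\tilde p_i)|^2,\qquad R_{ij}=|(\lambda_i-\lambda_j)(\lambda_i-\mu_j)|^2.
\]
Hence $A_{ij}>0$.

Suppose both pairs are of type II. The cubic $C$ increases on $[e_2,-e_*]$ and decreases on $[-e_*,e_3]$. So the intervals $[\lambda_i,\mu_i]$ and $[\lambda_j,\mu_j]$ are nested, and $R_{ij}>0$. With both upper signs in \eqref{typeII}, formulas \eqref{A4} and \eqref{A5} give
\[
H_{ij}=-\frac{e^{4\i\omega_2\zeta(\i\omega_2)}}{\sigma(\i\omega_2)^8}\cdot
\frac{\sigma(s_i+s_j)\,\sigma(s_i'+s_j')\,\sigma(s_j'-s_i)\,\sigma(s_i'-s_j)}{[\vartheta(s_i)\vartheta(s_i')\vartheta(s_j)\vartheta(s_j')]^2}.
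\]
The four arguments in the numerator lie in $(0,2\omega_1)$, so $H_{ij}<0$. By \eqref{A1}, reversing the sign of one pair replaces $H_{ij}$ by $R_{ij}/H_{ij}$. Thus $H_{ij}<0$ for every choice of signs. Likewise $\tilde H_{ij}<0$, and again $A_{ij}>0$.

Set $\xi_0=x_0+\i\omega_2$ and $\eta_0=\tilde x_0+\i\tilde\omega_2$ in \eqref{sktau}. After rescaling the $c_j$ and dropping the exponential of a linear function, we obtain \eqref{realtau}. If $\tilde\omega_2=\infty$, do the same with $\eta_0=\tilde x_0+\i y$ and let $y\to\infty$. Hence $u$ solves \eqref{sk}.

Every term $\tau^J$ of \eqref{realtau} is positive, so $u$ is real and smooth. With $\pi_J=\tau^J/\tau$ and $\ell_J=\partial_x\log\tau^J$, we have
\[
u=2\sum_J\pi_J\,\partial_x\ell_J+\sum_{J,J'}\pi_J\pi_{J'}(\ell_J-\ell_{J'})^2.
\]
The functions $(\log\vartheta)''$ and $(\log\tilde\vartheta)''$ are bounded on $\mathbb R$. Therefore $\partial_x\ell_J$ and $\ell_J-\ell_{J'}$ are bounded, and so is $u$.

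(c) By \eqref{A6}, the ratio $\tau^J/\tau^\varnothing$ equals $\prod_{i\in J}c_ie^{k_i(x-v_it)}$ times a function lying between two positive constants. Suppose $c_j<0$. Put $x=v_jt+y$ and $J=\{i:k_i(v_j-v_i)>0\}$. As $t\to\infty$ with $y$ fixed,
\[
\tau/\tau^J=1+c_je^{k_jy}\,b(x,t)+o(1),
\]
where $b$ lies between two positive constants. The term $\tau^J$ has a fixed sign. Taking first $y_0$ and then $t$ large, we see that $\tau$ has opposite signs at $y=\pm y_0$. So $\tau(\cdot,t)$ has a real zero, which is a double pole of $u$.
\end{proof}

\paragraph{Bi-elliptic background solution ($N=0$).}
The seed is the travelling wave
\[
u=-\frac12\Bigl[\wp\Bigl(\frac X2+x_0+\i\omega_2\Bigr)+\tilde\wp\Bigl(\frac X2+\tilde x_0+\i\tilde\omega_2\Bigr)\Bigr],
\]
with the five parameters $g_2,g_3,\tilde g_3,x_0,\tilde x_0$. It is quasi-periodic when $\omega_1/\tilde\omega_1$ is irrational. The background of \cite{SF} is the case $\tilde g_3=g_3$, $\tilde x_0=x_0$. For $\tilde\omega_2=\infty$ we obtain the cnoidal wave
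\[
u=\frac12\Bigl[e_*-\wp\Bigl(\frac X2+x_0+\i\omega_2\Bigr)\Bigr].
\]
Let $\omega_1\to\infty$ with $x_0=0$ and $k^2=3e_*$ fixed. This wave tends to the SK soliton $\frac12k^2\sech^2\bigl[\frac k2(x-k^4t/9)\bigr]$. In the same limit, the background of \cite{SF} tends to a pulse of twice this height on the level $-e_*$.

\paragraph{One soliton of type II ($N=1$).}
The regularity conditions stated in \cite{SF} describe pairs of type I on the diagonal. Pairs of type II give further bounded solutions on that background too. Let $0<s<s'<\omega_1$ satisfy $\wp'(s+\i\omega_2)=\wp'(s'+\i\omega_2)$. Then
\begin{align*}
\tau&=\vartheta(X/2)^2+e^{\theta}\,\vartheta(X/2+s-s')^2,\\
\theta&=[\zeta(s'+\i\omega_2)-\zeta(s+\i\omega_2)]X+\tfrac12[\wp(s+\i\omega_2)-\wp(s'+\i\omega_2)]\,\wp'(s+\i\omega_2)\,t.
\end{align*}

\section{Conclusion and further topics}
The seed $\sigma^2$ solves the BKP hierarchy because it is a product of two KdV tau functions. Letting the factors differ gives the bi-elliptic hierarchies and their Pfaffian tau functions. Theorems \ref{thm:product} and \ref{thm:class} show that this exhausts the nondegenerate product backgrounds and the separable seeds.

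Three matters are left open. First, the travelling waves of the SK equation depend on six parameters, and the generic one involves a curve of genus two, see \cite{EFH}. Our backgrounds form a five-parameter subfamily. Second, Theorem \ref{thm:real} does not treat breathers with complex phase shifts or lattices that are not rectangular. Third, the second branch $\tilde a=-\beta(a)$ of $\Gamma$ carries a second set of times, which should lead to bi-elliptic solitons of the two-component BKP hierarchy.

\appendix
\section{Elliptic function preliminaries}
\subsection{Formulas for Weierstrass functions}
For a lattice $\Lambda$ of any rank, put $\sigma(z)=z\prod_{\omega\in\Lambda\setminus\{0\}}(1-z/\omega)e^{z/\omega+z^2/2\omega^2}$, $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$. Then $\wp'^2=4\wp^3-g_2\wp-g_3$, and every pair $(g_2,g_3)$ occurs. We use the classical identities
\begin{gather}
\Phi_a(b)\,\Phi_a(-b)=\wp(a)-\wp(b),\qquad \Phi_{-a}(-b)=-\Phi_a(b),\label{A1}\\
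\sum_{\mathrm{cyc}}\Phi_{a_2}(-a_3)\,\sigma(z+a_1)\,\sigma(z+a_2+a_3)=0,\label{A2}\\
\wp(a+b)=\frac14\Bigl[\frac{\wp'(a)-\wp'(b)}{\wp(a)-\wp(b)}\Bigr]^2-\wp(a)-\wp(b),\nonumber\\
\log\frac{\sigma(z)}z=-\frac{g_2z^4}{240}-\frac{g_3z^6}{840}+O(z^8),\qquad
\wp(z)=\frac1{z^2}+\frac{g_2z^2}{20}+\frac{g_3z^4}{28}+O(z^6).\label{A3}
\end{gather}

\subsection{Rectangular lattices}
For $\Lambda=2\omega_1\mathbb Z+2\i\omega_2\mathbb Z$, the roots of the cubic are $e_1=\wp(\omega_1)>e_3>e_2=\wp(\i\omega_2)$. We have $\wp\ge e_1$ on $\mathbb R$ and $\sigma>0$ on $(0,2\omega_1)$. The numbers $\sigma(\i\omega_2)$ and $\zeta(\i\omega_2)$ are imaginary. Define
\begin{equation}\label{A4}
\vartheta(z)=e^{-\zeta(\i\omega_2)z}\,\frac{\sigma(z+\i\omega_2)}{\sigma(\i\omega_2)}.
\end{equation}
On $\mathbb R$, the function $\vartheta$ is positive, $(\log\vartheta)'=\zeta(z+\i\omega_2)-\zeta(\i\omega_2)$ is real, and $(\log\vartheta)''=-\wp(z+\i\omega_2)$ is real and bounded. Quasi-periodicity gives
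\begin{gather}
\sigma(z+2\i\omega_2)=-e^{2\zeta(\i\omega_2)(z+\i\omega_2)}\sigma(z),\qquad
\Phi_z(p+2\i\omega_2)=e^{2\zeta(\i\omega_2)z}\,\Phi_z(p),\label{A5}\\
\vartheta(z)\,e^{-\zeta(\omega_1)z^2/2\omega_1}\ \text{ has period }2\omega_1.\label{A6}
\end{gather}

For $\Lambda=2\omega_1\mathbb Z$, we have $\wp(z)=-e_*+3e_*/\sin^2(\pi z/2\omega_1)$ with $e_*=\pi^2/12\omega_1^2=\zeta(\omega_1)/\omega_1$. In this case $\vartheta$ is defined by replacing $\omega_2$ with $y$ in \eqref{A4} and letting $y\to\infty$. The limit is locally uniform and equals $e^{e_*z^2/2}$, so \eqref{A6} still holds.

\end{document}
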